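\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\PP}{\mathbb P}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The liaison invariant of a transversal sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification:} 13C40, 14M06, 13D10.}

\begin{abstract}
Johnson and Mantero introduced the sum $\int I$ of all ideals in the CI-liaison class of $I$. They bounded it for a sum of two transversal Cohen--Macaulay ideals, one of which deforms to a generic complete intersection. We compute $\int(I+J)$ exactly, with no deformability hypothesis and in every characteristic. The formula also holds for joins of arbitrary unmixed ideals. It rests on a description of $\int I$ by iterated first-order deformations. As an application, the ACM subschemes of codimension $c$ in $\PP^n$ give pairwise distinct CI-liaison classes of codimension $c+3$ in $\PP^{n+3}$.
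\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Gorenstein local ring with infinite residue field. An unmixed ideal $I$ is {\em directly linked} to $(\alpha):I$ whenever $(\alpha)\subsetneq I$ is a complete intersection of the same height. Chains of such links divide the unmixed ideals into {\em linkage classes}, or {\em CI-liaison classes}, and the members of the class of a complete intersection are called {\em licci}. To tell the other classes apart, Johnson and Mantero \cite{JM} use the invariant $\int I$. It is the unit ideal if $I$ is licci, and otherwise it is the sum of all ideals in the linkage class of $I$.

Their main theorem \cite[4.1]{JM} concerns Cohen--Macaulay ideals $I$ and $J$ of a regular local ring containing an infinite field that are {\em transversal}, meaning $I\cap J=IJ$. It states that
\begin{equation}\label{old}
\textstyle\int(I+J)\subseteq(\int I)+J,
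\end{equation}
provided that $J$ can be deformed to a generic complete intersection. The proviso excludes, for instance, the ideals of non-smoothable finite algebras. The containment is usually strict, and it says nothing when $I$ is licci. An exact formula is obtained in \cite[3.1, 3.2]{JM} when $J$ is a complete intersection, and the general case is left open there.

We give such a formula. To every unmixed ideal $I$ we attach a chain
$$I=\Delta_0(I)\subseteq\Delta_1(I)\subseteq\Delta_2(I)\subseteq\cdots$$
whose union is $\int I$ (Theorem~\ref{union}). Here $\Delta_1(I)$ is the sum of the ideals $(\alpha):I$, and each later term is obtained by differentiating the preceding one along first-order deformations that come from linkage. For perfect ideals of height two the chain consists of Fitting ideals. Our main result (Theorem~\ref{main}) is that
\begin{equation}\label{new}
\int(I+J)=\sum_{n\ge0}\Delta_n(I)\,\Delta_1(J)^n+\sum_{n\ge0}\Delta_1(I)^n\,\Delta_n(J)
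\end{equation}
for any two transversal Cohen--Macaulay ideals of a regular local ring. Neither ideal has to be deformable, and the ring need not contain a field. As in \cite{JM}, we do require the residue field to be infinite.

The proof only uses a condition on canonical modules. It therefore applies to Gorenstein rings, to any number of summands (Theorem~\ref{general}), and to joins of ideals that are merely unmixed (Theorem~\ref{join}). Without that condition even \eqref{old} can fail (Example~\ref{scroll}). From the formula we get the bound $\int(I+J)\subseteq I+J+(\int I)(\int J)$, and we decide when $I+J$ is licci and when it contains its whole linkage class. We also remove the generic complete intersection hypothesis from the enumeration of liaison classes in \cite{JM} (Corollary~\ref{ACM}).

Several earlier works lie behind these results. Johnson \cite{J} showed, under mild conditions, that transversal sums are not licci. Polini and Ulrich \cite{PU} studied ideals that contain their linkage class, and their criterion corresponds to the case $\Delta_1(I)=I$. For perfect ideals of grade three in characteristic zero, Guerrieri, Ni and Weyman \cite{GNW1} describe the non-licci locus by a graded family of higher structure maps, coming from a Kac--Moody representation; in \cite{GNW2} they conjecture an extension of their theory to higher grade. The chain $\Delta_n(I)$ is modelled on their grading. The way we handle positive characteristic (Proposition~\ref{bilink}) was suggested by the fact that a Weyl module of restricted highest weight is generated by its highest weight vector under the Lie algebra (see \cite[II.3]{Ja}). No representation theory is used in the proofs.

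\section{Preliminaries}

We reserve $(R,m)$ for a Gorenstein local ring with infinite residue field, while $A$ and $B$ are arbitrary Noetherian rings. Unmixed ideals are understood to be proper and of positive height, and CM stands for Cohen--Macaulay. If $I$ is an unmixed $R$-ideal and $(\alpha)\subsetneq I$ is a complete intersection of the same height, then $L=(\alpha):I$ is unmixed of that height and $(\alpha):L=I$ \cite{PS}. We write $A[\eps]$ for the ring of dual numbers over $A$. The {\em content} $\ct(L)$ of an ideal $L\subseteq A[\eps]$ is the $A$-ideal generated by all $u$ and $v$ with $u+\eps v\in L$.

Fix $g\ge1$, and let $I$ be a proper $A$-ideal of grade at least $g$. The constructions below depend on $g$; for an unmixed $R$-ideal we always take $g$ to be the height. The letter $\gamma$ denotes a regular sequence of length $g-1$. If $\gamma,a$ is a regular sequence in $I$, then every homomorphism $\phi:I/(\gamma)\to A/(\gamma)$ is multiplication by the fraction $\phi(a)/a$, and $\phi\mapsto\phi(a)$ is an isomorphism
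\begin{equation}\label{hom}
\Hom_A(I/(\gamma),A/(\gamma))\cong((\gamma,a):I)/(\gamma).
\end{equation}

\begin{define}\label{defDelta}
Let $\Theta(I)\subseteq\Hom_A(I,A/I)$ be the submodule generated by all compositions
$$I\lra I/(\gamma)\stackrel{\phi}{\lra}A/(\gamma)\lra A/I,$$
where $\gamma\subseteq I$ and $\phi$ are arbitrary. For $\theta\in\Theta(I)$ let
$$I_\theta=\{u+\eps v\mid u\in I,\ v+I=\theta(u)\}\subseteq A[\eps]$$
be the corresponding first-order deformation. It has the same radical as $IA[\eps]$, so it is proper of grade at least $g$. Using a new $\eps$ at each step, we define
$$\Delta_0(I)=I,\qquad \Delta_{n+1}(I)=\sum_{\theta\in\Theta(I)}\ct\big(\Delta_n(I_\theta)\big).$$
\end{define}

We compute with these ideals by means of Koszul cohomology. A {\em presentation} of $I$ is a linear form $f:F\to A$ with image $I$, where $F$ is a finite free module. The Koszul cochain complex of $f$ consists of the alternating forms on $F$, with differential $f\wedge-$. Let $Z(f)$ be its module of $g$-cocycles and $H(f)$ its $g$-th cohomology. A comparison map from the Koszul complex to a free resolution of $A/I$ identifies $H(f)$ with $\Ext^g_A(A/I,A)$ (see \cite[\S1.6]{BH}).

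Call a tuple $x=(x_1,\dots,x_i)$ in $F$ {\em regular} if $f(x)=f(x_1),\dots,f(x_i)$ is a regular sequence. If $i=g$ and $\alpha=f(x)$, then evaluation at $x$ is the natural map $\Ext^g_A(A/I,A)\to\Ext^g_A(A/(\alpha),A)=A/(\alpha)$. Hence it gives an isomorphism
\begin{equation}\label{link}
H(f)\cong((\alpha):I)/(\alpha),\qquad \pi\mapsto\pi(x_1,\dots,x_g).
\end{equation}

Let $\Theta(f)\subseteq F^*$ be the module of forms $h$ that are congruent modulo $I$ to $\theta\circ f$ for some $\theta\in\Theta(I)$. For such $h$, the form $f+\eps h$ is a presentation of $I_\theta$, and we write $\Delta_n(f+\eps h)$ for $\Delta_n(I_\theta)$.

\begin{lem}\label{gens}
\begin{enumerate}
\item[(a)] For $i\le g$, the regular $i$-tuples generate $\bigwedge^iF$.
\item[(b)] The module $\Theta(f)$ is generated by $IF^*$ and the forms $\pi(x,-)$, where $\pi\in Z(f)$ and $x\in\bigwedge^{g-1}F$.
\item[(c)] The ideal $\Delta_1(I)$ is generated by $I$ and the values of the cocycles in $Z(f)$. It equals $\sum_\alpha(\alpha):I$, where $\alpha$ runs over the regular sequences of length $g$ in $I$.
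\end{enumerate}
\end{lem}
\begin{proof}
(a) A regular tuple of length less than $g$ can be extended by some $y_0\in F$. Given $y\in F$, prime avoidance yields $r\in A$ such that $y+ry_0$ also extends it. Since $y=(y+ry_0)-ry_0$, the claim follows by induction on $i$.

(b) Let $(x,y)$ be a regular $g$-tuple, with $y\in F$, and let $\pi\in Z(f)$. Put
\begin{equation}\label{data}
\gamma=f(x),\qquad a=f(y),\qquad h=\pi(x,-),\qquad b=h(y).
\end{equation}
Evaluating $f\wedge\pi=0$ at $(x,y,z)$ gives
\begin{equation}\label{cross}
a\,h(z)\equiv b\,f(z)\pmod{(\gamma)}\qquad\text{for all }z\in F.
\end{equation}
So $h$ induces the homomorphism $I/(\gamma)\to A/(\gamma)$ given by $b/a$. By \eqref{hom} and \eqref{link}, every homomorphism arises in this way, up to adding a multiple of the inclusion. The inclusion contributes zero to $\Theta(I)$. Now apply (a).

(c) The content of the image of $f+\eps h$ is $I+h(F)$. Thus (c) follows from (a), (b) and \eqref{link}.
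\end{proof}

In particular, an unmixed $R$-ideal $I$ is a complete intersection if and only if $\Delta_1(I)=R$.

\begin{lem}\label{move}
In the notation \eqref{data}, let $B$ be a flat $A$-algebra, and let $\tau\in B$ be such that $a+\tau b$ is a nonzerodivisor on $B/(\gamma)$. Let $I_\tau\subseteq B$ be the image of $f+\tau h$. Then $\gamma\subseteq I_\tau$, multiplication by $(a+\tau b)/a$ is an isomorphism $IB/(\gamma)\to I_\tau/(\gamma)$, and
$$(\gamma,a+\tau b):I_\tau=((\gamma,a):I)B.$$
\end{lem}
\begin{proof}
We have $(f+\tau h)(x)=\gamma$ because $\pi$ is alternating, and the isomorphism comes from \eqref{cross}. It induces $IB/(\gamma,a)\cong I_\tau/(\gamma,a+\tau b)$. Now take annihilators.
\end{proof}

\begin{lem}\label{lift}
Let $h_1,\dots,h_r\in\Theta(f)$, and let $f'=f+\sum t_ih_i$ over the ring $A'=A[t_1,\dots,t_r]/(t_1,\dots,t_r)^2$.
\begin{enumerate}
\item[(a)] The reduction map $Z(f')\to Z(f)$ is surjective.
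\item[(b)] A subset of $Z(f')$ whose reduction generates $Z(f)$ generates $Z(f')$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A cocycle $\pi'\in Z(f)$ lifts if and only if every $h_i\wedge\pi'$ is a coboundary. So we must show that $h\wedge\pi'$ is a coboundary for all $h\in\Theta(f)$. This condition is linear in $h$, and it holds for $h\in IF^*$ because $I$ kills Koszul cohomology. By Lemma~\ref{gens} we may take $h$ as in \eqref{data}. Then Lemma~\ref{move}, with $B=A[\eps]$ and $\tau=\eps$, and \eqref{link} show that $H(f+\eps h)\to H(f)$ is surjective. Coboundaries lift, so $\pi'$ lifts, as required.

(b) Modulo the span of the subset, an element of $Z(f')$ has the form $\sum t_i\pi_i$, and then each $\pi_i$ lies in $Z(f)$. Such an element belongs to the span.
\end{proof}

Given a ring map $A\to B$, write $f_B=f\otimes B$. We call the map {\em admissible} for $f$ if $IB$ is proper of grade at least $g$ and the image of $Z(f)$ generates $Z(f_B)$. It is enough that the image of $H(f)$ generate $H(f_B)$. Flat maps with $IB\ne B$ are admissible. For an admissible map, the image of $\Theta(f)$ generates $\Theta(f_B)$, by Lemma~\ref{gens}(b).

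\begin{prop}\label{base}
Let $n\ge0$.
\begin{enumerate}
\item[(a)] If $A\to B$ is admissible for $f$, then $\Delta_n(IB)=\Delta_n(I)B$.
\item[(b)] Let $h_1,\dots,h_r$ generate $\Theta(f)$. There are finitely many $d_j,d_{ij}\in A$, with $\Delta_n(I)=(d_j)$ and $\Delta_{n+1}(I)=(d_j,d_{ij})$, such that for every admissible map $A\to B$ and all $\lambda_1,\dots,\lambda_r\in B$ the ideal $\Delta_n(f_B+\eps\sum_i\lambda_ih_i)$ is generated by the elements $d_j+\eps\sum_i\lambda_id_{ij}$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is trivial for $n=0$. Assume that it holds for some $n$, over all rings. We prove (b) for $n$ and (a) for $n+1$.

Let $A'$ and $f'$ be as in Lemma~\ref{lift}, let $I'$ be the image of $f'$, and choose generators $d_j+\sum_it_id_{ij}$ of $\Delta_n(I')$. The map $A'\to B[\eps]$ with $t_i\mapsto\eps\lambda_i$ carries $f'$ to $f_B+\eps\sum\lambda_ih_i$. It is admissible for $f'$. Indeed, generators of $Z(f)$ lift to $Z(f')$ by Lemma~\ref{lift}(a), and the images of these lifts over $B[\eps]$ reduce to generators of $Z(f_B)$, so Lemma~\ref{lift}(b) applies. Hence $\Delta_n(f_B+\eps\sum\lambda_ih_i)$ has the stated generators.

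Taking $B=A$ and all $\lambda_i=0$ gives $\Delta_n(I)=(d_j)$. Since the $h_i$ generate $\Theta(f_B)$, summing the contents over all $\lambda_i$ gives $\Delta_{n+1}(IB)=(d_j,d_{ij})B$. This holds for every admissible $B$, including $B=A$, which proves both assertions.
\end{proof}

Thus $\Delta_n(I)\subseteq\Delta_{n+1}(I)$. If $\Delta_1(I)=I$, then $\Theta(I)=0$, and so $\Delta_n(I)=I$ for all $n$. We will use Proposition~\ref{base}(b) in the following forms.

\begin{cor}\label{linear}
\begin{enumerate}
\item[(a)] Let $\fb$ be an $A$-ideal. For $h\in\fb\Theta(f)$ we have
$$\Delta_n(f+\eps h)\subseteq\Delta_n(I)A[\eps]+\eps\,\fb\Delta_{n+1}(I).$$
The sum of the ideals $\ct(\Delta_n(f+\eps h))$ over these $h$ is $\Delta_n(I)+\fb\Delta_{n+1}(I)$.
\item[(b)] If a nonempty set $\mathcal H\subseteq\Theta(f)$ generates $\Theta(f)/IF^*$, then $\Delta_{n+1}(I)=\sum_{h\in\mathcal H}\ct(\Delta_n(f+\eps h))$.
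\item[(c)] Let $B$ be an $A$-algebra that is free with basis $\mu_1,\dots,\mu_s$, let $h_1,\dots,h_s\in\Theta(f)$, and let $C$ be an $A$-ideal. If $\Delta_n(f_B+\eps\sum\mu_ih_i)\subseteq CB[\eps]$, then $\ct(\Delta_n(f+\eps h_i))\subseteq C$ for every $i$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), take the $\lambda_i$ in $\fb$. For (b), choose the generators of $\Theta(f)$ from $\mathcal H\cup IF^*$, and note that $\ct(\Delta_n(f+\eps h))=\Delta_n(I)$ when $h\in IF^*$. For (c), extend $h_1,\dots,h_s$ to a generating set of $\Theta(f)$ and compare coefficients.
\end{proof}

\begin{example}\label{HB}
Let $I=I_p(\varphi)$ be the ideal of maximal minors of a $(p+1)\times p$ matrix $\varphi$, and assume that it has grade $g=2$. Then $\Delta_n(I)=I_{p-n}(\varphi)$, where $I_j(\varphi)=A$ for $j\le0$.
\end{example}
\begin{proof}
Let $\varphi_1,\dots,\varphi_p\in F=A^{p+1}$ be the columns, and let $f(y)=\det(y,\varphi_1,\dots,\varphi_p)$. By Cramer's rule, the forms
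$$\pi_j(x,y)=\det(x,y,\varphi_1,\dots,\widehat{\varphi_j},\dots,\varphi_p)$$
are, up to sign, the components of a comparison map from $\bigwedge^2F$ to the last module of the Hilbert--Burch resolution. So they generate $H(f)$. Passing from $f$ to $f\pm\eps\pi_j(x,-)$ amounts to replacing $\varphi_j$ by $\varphi_j+\eps x$. By Corollary~\ref{linear}(b) and induction, $\Delta_{n+1}(I)$ is generated by the minors of size $p-n$ and their cofactors.
\end{proof}

\section{Liaison and first-order deformations}

The goal of this section is to identify the union of the chain.

\begin{thm}\label{union}
For every unmixed $R$-ideal $I$,
$$\int I=\bigcup_{n\ge0}\Delta_n(I).$$
\end{thm}

Two consequences are that $\int I$ commutes with flat local Gorenstein extensions, and that $\int I=I$ as soon as $\Delta_1(I)=I$. For CM ideals, compare \cite[2.6]{JM} and \cite[1.4]{PU}.

Let $A$ be local, and let $I$ and $I'$ be proper ideals of grade at least $g$. We write $I\approx_\gamma I'$ if $\gamma\subseteq I\cap I'$ and the modules $I/(\gamma)$ and $I'/(\gamma)$ are isomorphic. This is the local form of an elementary biliaison \cite{H}. We first show that the sequence $\gamma$ can be moved inside $I'$, at the cost of deforming $I$ in a direction from $\Theta(I)$.

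\begin{lem}\label{exchange}
Suppose that $I\approx_\gamma I'$ and $b'\in I'$. Let $\tilde\gamma\subseteq A[\eps]$ be obtained by adding $\eps b'$ to one entry of $\gamma$. Then $I_\theta\approx_{\tilde\gamma}I'A[\eps]$ for some $\theta\in\Theta(I)$.
\end{lem}
\begin{proof}
The sequence $\tilde\gamma$ is regular, since it reduces to $\gamma$ modulo $\eps$. After factoring out the other entries of $\gamma$, we may assume that $g=2$ and that $\gamma$ is a single nonzerodivisor $a$.

Fix an isomorphism $\psi:I/(a)\to I'/(a)$, and let $M\subseteq I\oplus I'$ be the module of pairs $(u,u')$ with $\psi(u+(a))=u'+(a)$. For $(u,u'),(v,v')\in M$, both $uv'$ and $u'v$ represent $\psi(uv+(a))$. Hence
$$\langle(u,u'),(v,v')\rangle=(uv'-u'v)/a$$
is an alternating bilinear form on $M$. Put $e=(a,0)$ and $e'=(0,a)$. The forms $\langle-,e'\rangle$ and $\langle e,-\rangle$ are the two projections, and they induce isomorphisms
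$$M/Ae'\cong I,\qquad M/Ae\cong I'.$$

For $z=(v,v')\in M$, the form $\langle-,z\rangle$ sends $e'$ to $-v\in I$. So it induces a map $\theta_z:I\to A/I$, which depends linearly on $z$. We claim that $\theta_z\in\Theta(I)$. As $\langle z,z\rangle=0$, the form induces a map $I/(v)=M/(Ae'+Az)\to A/(v)$, and this proves the claim if $v$ is a nonzerodivisor. In general $v+ra$ is a nonzerodivisor for some $r\in A$, and $\theta_z=\theta_{z+re}-r\theta_e$.

Now choose $z\in M$ with second component $b'$, and put $\theta=\theta_z$ and $\tilde e=e'+\eps z\in M[\eps]$. The image of $\langle-,\tilde e\rangle:M[\eps]\to A[\eps]$ is $I_\theta$. Its kernel is $A[\eps]\tilde e$. Indeed, an element of the kernel is congruent to some $re'$ modulo $\eps$. After subtracting $r\tilde e$ it becomes $\eps w$ with $w\in Ae'$, and $\eps e'=\eps\tilde e$. Finally $\langle e,\tilde e\rangle=a+\eps b'$, so that
$$I_\theta/(a+\eps b')\cong M[\eps]/(e,\tilde e)\cong I'A[\eps]/(a+\eps b').\qedhere$$
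\end{proof}

\begin{prop}\label{bilink}
If $I\approx_\gamma I'$, then $\Delta_n(I')\subseteq\Delta_{(g-1)n+1}(I)$ for all $n\ge0$.
\end{prop}
\begin{proof}
We use induction on $n$, for all local rings at once. An isomorphism $I/(\gamma)\to I'/(\gamma)$ defines an element $\theta\in\Theta(I)$ with $\ct(I_\theta)=I+I'$. This settles the case $n=0$.

Assume the statement for $n$, and put $N=(g-1)n+1$ and $C=\Delta_{N+g-1}(I)$. Let $f:F\to A$ be a presentation of $I'$. By Lemma~\ref{gens}(b) and Corollary~\ref{linear}(b), it suffices to show that
$$\ct(\Delta_n(f+\eps h))\subseteq C\qquad\text{for }h=\pi(x_1,\dots,x_{g-1},-),$$
where $\pi\in Z(f)$ and $x_i\in F$ are arbitrary. Write $\gamma_i=f(y_i)$, and set
$$B=A[\eta_1,\dots,\eta_{g-1}]/(\eta_1^2,\dots,\eta_{g-1}^2),\qquad \tilde y_i=y_i+\eta_ix_i,\qquad\tilde\gamma_i=f_B(\tilde y_i).$$

Apply Lemma~\ref{exchange} $g-1$ times, adjoining one $\eta_i$ at a time. We obtain a $B$-ideal $\tilde I$ with $\tilde I\approx_{\tilde\gamma}I'B$, which arises from $I$ by $g-1$ successive deformations of the kind used in Definition~\ref{defDelta}. By that definition,
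$$\Delta_N(\tilde I)\subseteq CB.$$

Let $\tilde h=\pi(\tilde y_1,\dots,\tilde y_{g-1},-)$, and let $I''\subseteq B[\eps]$ be the image of $f_B+\eps\tilde h$. By Lemma~\ref{move},
$$I''\approx_{\tilde\gamma}I'B[\eps]\approx_{\tilde\gamma}\tilde IB[\eps].$$
The induction hypothesis and Proposition~\ref{base}(a) now give
$$\Delta_n(I'')\subseteq\Delta_N(\tilde I)B[\eps]\subseteq CB[\eps].$$
Expand $\tilde h$ in the basis of squarefree monomials in the $\eta_i$. All coefficients lie in $\Theta(f)$, and the coefficient of $\eta_1\cdots\eta_{g-1}$ is $h$. So Corollary~\ref{linear}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{union}]
Let $g=\hgt I$, and write $D(I)=\bigcup_n\Delta_n(I)$.

We first show that $D$ is unchanged by a double link. Let $(\alpha):L$ and $(\beta):L$ be two direct links of an unmixed ideal $L$ of height $g$. By prime avoidance we can successively choose $z_1,\dots,z_g\in mL$ such that
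$$z_1,\dots,z_i,\alpha_{i+1},\dots,\alpha_g\qquad\text{and}\qquad z_1,\dots,z_i,\beta_{i+1},\dots,\beta_g$$
are regular sequences for all $i$. By Nakayama's lemma none of these generates $L$, so each gives a direct link of $L$. If two such sequences have $g-1$ entries $\gamma$ in common, then modulo $\gamma$ both links are isomorphic to $\Hom(L/(\gamma),R/(\gamma))$, by \eqref{hom}. Proposition~\ref{bilink}, applied in both directions, shows that they have the same $D$. Hence $D((\alpha):L)=D((\beta):L)$.

It follows that $D(I)\supseteq\Delta_1(I')$ whenever $I'$ is linked to $I$ in an even number of steps. By Lemma~\ref{gens}(c), $D(I)$ contains every ideal in the linkage class of $I$. If $I$ is licci, then $I'$ can be taken to be a complete intersection, since a complete intersection is directly linked to itself. In that case $D(I)=R$, and we are done.

Assume now that $I$ is not licci, and let $C=\int I$. We prove by induction on $n$ that $\Delta_n(I')\subseteq C$ for all $I'$ in the linkage class of $I$. The case $n=0$ is clear. For the inductive step let $f$ be a presentation of $I'$. By Lemma~\ref{gens} and Corollary~\ref{linear}(b), it suffices to show that $\Delta_n(f+\eps h)\subseteq CR[\eps]$ for $\gamma,a,h,b$ as in \eqref{data}. Let $L=(\gamma,a):I'$, which is a direct link of $I'$.

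Call $\tau\in R$ {\em good} if $a+\tau b$ is a nonzerodivisor on $R/(\gamma)$. For each associated prime $P$ of $(\gamma)$, the elements $\tau$ with $a+\tau b\in P$ lie in a single residue class modulo $m$, because $a\notin P$. So there are good elements in infinitely many residue classes. For good $\tau$ we have $a+\tau b\in L$, and Lemma~\ref{move} and \eqref{hom} give
$$I'_\tau/(\gamma)=\frac{a+\tau b}{a}\cdot I'/(\gamma)=((\gamma,a+\tau b):L)/(\gamma).$$
The ideal $I'_\tau$ is proper, since $I'/(\gamma)$ is not cyclic. So it is a direct link of $L$, and $\Delta_n(I'_\tau)\subseteq C$ by induction.

Let $I'_t\subseteq R[t]$ be the image of $f+th$, where $t$ is a variable. Lemma~\ref{move} applies to the pairs $(R[t],t)$, $(R[\eps],\eps)$, and $(R,\tau)$ with $\tau$ good. For each of these pairs $(B,\sigma)$, evaluation at $(x,y)$ gives
$$H(f_B+\sigma h)\cong LB/(\gamma,a+\sigma b).$$
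Hence the substitutions $t\mapsto\eps$ and $t\mapsto\tau$ are admissible for $f+th$. By Proposition~\ref{base}(a), every polynomial in $\Delta_n(I'_t)$ takes values in $C$ at all good $\tau$. A Vandermonde determinant shows that $\Delta_n(I'_t)\subseteq CR[t]$. Substituting $t\mapsto\eps$, we obtain $\Delta_n(f+\eps h)\subseteq CR[\eps]$.
\end{proof}

\section{Liaison of sums}

We come to the main result.

\begin{thm}\label{main}
Let $R$ be a regular local ring with infinite residue field, and let $I$ and $J$ be transversal CM ideals of positive height. Then
$$\int(I+J)=\sum_{n\ge0}\Delta_n(I)\,\Delta_1(J)^n+\sum_{n\ge0}\Delta_1(I)^n\,\Delta_n(J).$$
\end{thm}

We list some consequences first and give the proof afterwards. If $J$ is a complete intersection, then $\Delta_1(J)=R$, and the right side becomes $(\int I)+J$. This is the hypersurface section formula of \cite{JM}. In general, the terms with $n=0$ add up to $I+J$. Bounding the other terms by Theorem~\ref{union}, we obtain the following strengthening of \cite[4.1, 4.2]{JM}.

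\begin{cor}\label{bound}
In the setting of Theorem~\ref{main},
$$\textstyle\int(I+J)\subseteq I+J+\Delta_1(J)\int I+\Delta_1(I)\int J\subseteq I+J+(\int I)(\int J).$$
In particular, \eqref{old} holds without any deformability hypothesis.
\end{cor}

\begin{cor}\label{licci}
In the setting of Theorem~\ref{main}:
\begin{enumerate}
\item[(a)] $I+J$ is licci if and only if one of the two ideals is licci and the other is a complete intersection.
\item[(b)] $\int(I+J)=I+J$ if and only if $\Delta_1(I)\Delta_1(J)\subseteq I+J$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), the sum in Theorem~\ref{main} is the unit ideal if and only if one of its terms is. This means that $\Delta_n(I)=\Delta_1(J)=R$ for some $n$, or the same with $I$ and $J$ interchanged. For (b), Lemmas~\ref{check} and \ref{split} below give $\Delta_1(I+J)=I+J+\Delta_1(I)\Delta_1(J)$. The chain of $I+J$ is constant if and only if its first two terms agree.
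\end{proof}

Part (a) is proved in \cite[4.4]{JM}, using \cite{J}, when one of the ideals is deformable to a generic complete intersection. Part (b) sharpens \cite[4.3]{JM}. The next example is a case where $\int I=\int J=R$, so that \eqref{old} gives no information.

\begin{example}
Let $I=I_p(\varphi)$ and $J=I_q(\psi)$ be transversal CM ideals of height two, with Hilbert--Burch matrices $\varphi$ and $\psi$. By Example~\ref{HB},
$$\int(I+J)=\sum_{n=0}^pI_{p-n}(\varphi)\,I_{q-1}(\psi)^n+\sum_{n=0}^qI_{p-1}(\varphi)^n\,I_{q-n}(\psi).$$
For $I=(x,y)^2$ and $J=(z,w)^2$ this equals $(x,y,z,w)^2$, as found in \cite[2.11]{JM}.
\end{example}

We now isolate the property of the summands that the proof requires.

\begin{define}
For $1\le i\le r$, let $I_i$ be a proper $A$-ideal of grade at least $g_i\ge1$, with a presentation $f_i:F_i\to A$. Put $g=\sum g_i$, $F=\bigoplus F_i$ and $f=\sum f_i$, so that $f$ is a presentation of $K=\sum I_i$. We say that the family is {\em $\omega$-transversal} if $K$ is proper of grade at least $g$ and the wedge product
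$$H(f_1)\otimes\cdots\otimes H(f_r)\lra H(f)$$
is surjective. Here $H(f_i)$ is taken in degree $g_i$, and $H(f)$ in degree $g$.
\end{define}

For $R$-ideals of heights $g_i$ whose sum has height $g$, the condition says that the canonical module of $R/K$ is generated by products of elements of the canonical modules of the rings $R/I_i$.

\begin{lem}\label{check}
In each of the following cases the $R$-ideals are $\omega$-transversal, and their sum is CM of height $\sum g_i$.
\begin{enumerate}
\item[(a)] $I_1,\dots,I_r$ are CM of heights $g_1,\dots,g_r$, the ideals $I_2,\dots,I_r$ have finite projective dimension, and $\hgt(I_1+\cdots+I_s)=g_1+\cdots+g_s$ for all $s$.
\item[(b)] $R$ is regular, and $I_1,I_2$ are transversal CM ideals of heights $g_1,g_2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By induction we may assume that $r=2$. Let $P_i$ be a minimal free resolution of $R/I_i$; thus $P_2$ has length $g_2$. The ideal $I_2$ has grade $g_2$ on $R/I_1$, so
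$$\Tor_j^R(R/I_2,R/I_1)\cong\Ext_R^{g_2-j}(\Ext_R^{g_2}(R/I_2,R),R/I_1)=0\qquad\text{for }j>0.$$
Hence $R/K$ has a free resolution of length $g_2$ over $R/I_1$, and is therefore CM. Moreover $P_1\otimes P_2$ resolves $R/K$. The complex $P_1^*$ has cohomology only in degree $g_1$, and $P_2^*$ ends in degree $g_2$. Therefore
$$H^{g_1+g_2}(P_1^*\otimes P_2^*)=H^{g_1}(P_1^*)\otimes H^{g_2}(P_2^*).$$
The tensor product of comparison maps for $f_1$ and $f_2$ is a comparison map for $f$, so this identification is the wedge product.

(b) Transversality means that $\Tor_1^R(R/I_1,R/I_2)=0$. By rigidity of Tor over regular local rings \cite{L}, all higher Tor modules vanish. Let $\mathfrak p$ be a minimal prime of $K$. The tensor product of the minimal resolutions over $R_{\mathfrak p}$ is a minimal resolution, of length $g_1+g_2$, of a module of finite length. So $\hgt\mathfrak p=g_1+g_2$, and (a) applies.
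\end{proof}

For an $\omega$-transversal family we put
$$\fb_i=\prod_{j\ne i}\Delta_1(I_j),$$
and we regard $F_i^*$ as a summand of $F^*$.

\begin{lem}\label{split}
Let $I_1,\dots,I_r$ be $\omega$-transversal.
\begin{enumerate}
\item[(a)] $\Theta(f)=KF^*+\sum_i\fb_i\Theta(f_i)$. In particular, $\Delta_1(K)=K+\prod_i\Delta_1(I_i)$.
\item[(b)] Let $h\in\Theta(f_i)$. The family over $A[\eps]$ presented by $f_i+\eps h$ and the $f_j$ with $j\ne i$ is again $\omega$-transversal.
\end{enumerate}
\end{lem}
\begin{proof}
The module $Z(f)$ is generated by coboundaries and by the products $\pi=\pi_1\wedge\cdots\wedge\pi_r$ with $\pi_j\in Z(f_j)$.

(a) Coboundaries take their values in $K$. The module $\bigwedge^{g-1}F$ is generated by the elements $x=x^1\wedge\cdots\wedge x^r$ with $x^j\in\bigwedge^{n_j}F_j$ and $\sum n_j=g-1$. The form $\pi(x,-)$ vanishes unless $n_j\le g_j$ for all $j$. In the remaining case $n_i=g_i-1$ for one $i$ and $n_j=g_j$ for all $j\ne i$, and then
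$$\pi(x,-)=\pm\prod_{j\ne i}\pi_j(x^j)\cdot\pi_i(x^i,-).$$
Now use Lemma~\ref{gens}(b),(c).

(b) The condition on the grade depends only on the radical. Each $\pi_i$ lifts to $Z(f_i+\eps h)$ by Lemma~\ref{lift}(a). So the coboundaries and the products for the new family reduce to generators of $Z(f)$. They generate $Z(f+\eps h)$ by the argument for Lemma~\ref{lift}(b), which applies to any $h\in F^*$.
\end{proof}

\begin{prop}\label{formula}
For every $\omega$-transversal family,
$$\bigcup_{n\ge0}\Delta_n(K)=\sum_{i=1}^r\sum_{n\ge0}\fb_i^n\,\Delta_n(I_i).$$
\end{prop}
\begin{proof}
Denote the right side by $\Phi$. Given $i$ and $h\in\fb_i\Theta(f_i)$, we mark with a tilde the objects attached to the family of Lemma~\ref{split}(b). Note that $h\in\Theta(f)$ and that $\tilde K$ is the image of $f+\eps h$. For $j\ne i$ the ideal $\tilde I_j$ is extended from $A$. So by Proposition~\ref{base}(a) the ideals $\Delta_n(\tilde I_j)$ and $\tilde\fb_i$ are extended as well. Both inductions below run over all rings and all families.

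We first show that $\fb_i^n\Delta_n(I_i)\subseteq\Delta_n(K)$. This is clear for $n=0$. If it holds for $n$, then $\fb_i^n\Delta_n(\tilde I_i)\subseteq\Delta_n(\tilde K)$, and so
$$\fb_i^n\ct(\Delta_n(\tilde I_i))\subseteq\Delta_{n+1}(K).$$
Summing over $h\in\fb_i\Theta(f_i)$ and using Corollary~\ref{linear}(a), we get $\fb_i^{n+1}\Delta_{n+1}(I_i)\subseteq\Delta_{n+1}(K)$.

For the other containment, we claim that
\begin{equation}\label{stable}
\tilde\Phi\subseteq\Phi A[\eps]
\end{equation}
for all $i$ and $h\in\fb_i\Theta(f_i)$. By Corollary~\ref{linear}(a), the terms of $\tilde\Phi$ with index $i$ satisfy
$$\fb_i^n\Delta_n(\tilde I_i)\subseteq\fb_i^n\Delta_n(I_i)A[\eps]+\eps\,\fb_i^{n+1}\Delta_{n+1}(I_i)\subseteq\Phi A[\eps].$$
Now let $j\ne i$ and $n\ge1$; the term with $n=0$ is just $I_jA[\eps]$. Put $\fc=\prod_{l\ne i,j}\Delta_1(I_l)$, so that $\fb_i=\fc\Delta_1(I_j)$ and $\fb_j=\fc\Delta_1(I_i)$. By the same corollary,
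$$\tilde\fb_j=\fc\Delta_1(\tilde I_i)\subseteq\fb_jA[\eps]+\eps\,\fc\,\fb_i\Delta_2(I_i).$$
Since $\eps^2=0$, it follows that
$$\tilde\fb_j^n\Delta_n(I_j)\subseteq\fb_j^n\Delta_n(I_j)A[\eps]+\eps\,\fb_j^{n-1}\fc\,\fb_i\Delta_2(I_i)\Delta_n(I_j).$$
If $n=1$, the coefficient of $\eps$ in the last term is $\fb_i^2\Delta_2(I_i)$. If $n\ge2$, it is contained in $\fb_j\fb_i\subseteq\fb_j\Delta_1(I_j)$. In both cases it lies in $\Phi$, which proves \eqref{stable}.

We can now show that $\Delta_n(K)\subseteq\Phi$. This is clear for $n=0$. If it holds for $n$, then $\Delta_n(\tilde K)\subseteq\tilde\Phi\subseteq\Phi A[\eps]$ for all $i$ and $h$ as above. By Lemma~\ref{split}(a), these $h$ generate $\Theta(f)/KF^*$. So $\Delta_{n+1}(K)\subseteq\Phi$ by Corollary~\ref{linear}(b).
\end{proof}

Combining Proposition~\ref{formula} with Theorem~\ref{union} gives the general form of our result.

\begin{thm}\label{general}
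Let $R$ be a Gorenstein local ring with infinite residue field. Let $I_1,\dots,I_r$ be $\omega$-transversal unmixed ideals whose sum is unmixed of height $\sum\hgt I_i$. Then
$$\int(I_1+\cdots+I_r)=\sum_{i=1}^r\sum_{n\ge0}\Delta_n(I_i)\prod_{j\ne i}\Delta_1(I_j)^n.$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{check}(b), this is the case $r=2$ of Theorem~\ref{general}.
\end{proof}

Corollaries~\ref{bound} and \ref{licci} hold, with the same proofs, for any pair of ideals as in Theorem~\ref{general}. The next example shows that the CM hypothesis cannot be dropped from Theorem~\ref{main}, and that $\omega$-transversality cannot be dropped from Theorem~\ref{general}.

\begin{example}\label{scroll}
There are transversal prime ideals $I$ and $J$ of a regular local ring such that $J$ is principal, $I+J$ is prime, and $\int(I+J)\nsubseteq(\int I)+J$.
\end{example}
\begin{proof}
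We begin with a remark on degrees. Let $A$ be $\mathbb Z$-graded, and measure the degree of a form on $F$ by its values on a fixed basis. Suppose that $f$ is homogeneous of degree $e$ and that $Z(f)$ is generated by homogeneous forms of degree at least $e$. We claim that every $\Delta_n(I)$ is then generated in degrees at least $e$. Indeed, $\Theta(f)$ is generated by homogeneous forms $h$ of degree at least $e$. Give $\eps$ the degree $e-\deg h\le0$. By Lemma~\ref{lift}, $f+\eps h$ satisfies the same hypothesis. By induction, $\Delta_n(f+\eps h)$ is generated by homogeneous elements $u+\eps v$ of degree at least $e$, and then $u$ and $v$ have degree at least $e$. The claim follows from Corollary~\ref{linear}(b).

Let $A=\mathbb C[x_0,\dots,x_4]$, and let $X\subseteq\PP^4$ be a smooth elliptic quintic scroll. We use the following classical facts (see \cite{DES}). The ideal $I_X$ is generated by cubics, and $A/I_X$ has depth two. Two general cubics $\alpha\subseteq I_X$ link $X$ to a Veronese surface $V$, which lies on no quadric. By \eqref{link} we have $H(f)\cong I_V/(\alpha)$, so the remark applies with $e=3$. Let $(R,m)$ be the localization of $A$ at the origin, and let $I=I_XR$. Then $\int I\subseteq m^3$ by Proposition~\ref{base}(a) and Theorem~\ref{union}.

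Let $\ell$ be a general linear form and $J=\ell R$. Then $I$ and $J$ are transversal. The ideal $(I_X,\ell)$ is saturated, so it is the prime ideal of the hyperplane section of $X$. The sequence $\alpha,\ell$ links it to the ideal of the hyperplane section of $V$. The latter is a rational quartic curve in $\PP^3$, and so it lies on a quadric $q\notin(\ell)$. Thus $q\in\int(I+J)$, but $q\notin m^3+J$.
\end{proof}

\section{Liaison of joins}

Let $k$ be an infinite field, and let $(R,m_R)$ and $(S,m_S)$ be complete Gorenstein local $k$-algebras with residue field $k$. The ring $T=R\hat\otimes_kS$ is Gorenstein and is flat over $R$ and over $S$. The {\em join} of ideals $I\subseteq R$ and $J\subseteq S$ is the $T$-ideal $(I,J)=IT+JT$. For joins the CM hypothesis can be omitted, so the following result extends \cite[4.6]{JM} in a further direction.

\begin{thm}\label{join}
If $I\subseteq R$ and $J\subseteq S$ are unmixed, then $(I,J)$ is unmixed and
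$$\int(I,J)=\sum_{n\ge0}\Delta_n(I)\,\Delta_1(J)^n\,T+\sum_{n\ge0}\Delta_1(I)^n\,\Delta_n(J)\,T.$$
\end{thm}
\begin{proof}
Let $g_1=\hgt I$ and $g_2=\hgt J$. On finitely generated modules, $\hat\otimes_k$ is exact in each variable \cite[Chapter V]{S}.

Choose complete intersections $(\alpha)\subsetneq I$ and $(\beta)\subsetneq J$ of heights $g_1$ and $g_2$. Since $I=(\alpha):((\alpha):I)$, the module $R/I$ embeds in a direct sum of copies of $R/(\alpha)$, and similarly for $J$. Hence $T/(I,J)$ embeds in a direct sum of copies of $T/(\alpha,\beta)$. So $(I,J)$ is unmixed of height $g_1+g_2$. In the same way, $IT$ and $JT$ are unmixed of heights $g_1$ and $g_2$.

Let $f_1$ and $f_2$ be presentations of $I$ and $J$. The Koszul cochain complex of $f=f_1+f_2$ over $T$ is the complete tensor product of those of $f_1$ and $f_2$, which have no cohomology below degrees $g_1$ and $g_2$. The K\"unneth formula gives $H(f)=H(f_1)\hat\otimes_kH(f_2)$. So $IT$ and $JT$ are $\omega$-transversal. Now apply Theorem~\ref{general} and Proposition~\ref{base}(a).
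\end{proof}

Reducing modulo $m_R$ shows how much of $J$ the linkage class of the join remembers. If $I$ is licci, let $\kappa(I)$ be the least $n$ with $\Delta_n(I)=R$.

\begin{cor}\label{fiber}
The image of $\int(I,J)$ in $S=T/m_RT$ is
$$\begin{cases}
J&\text{if $I$ is not licci,}\\
J+\Delta_1(J)^{\kappa(I)}&\text{if $I$ is licci but not a complete intersection,}\\
\int J&\text{if $I$ is a complete intersection.}
\end{cases}$$
\end{cor}
\begin{proof}
In Theorem~\ref{join}, the factor $\Delta_n(I)$ maps to $S$ if it is the unit ideal, and to zero otherwise.
\end{proof}

This yields the obstructions of \cite[4.8]{JM} for all unmixed ideals.

\begin{cor}\label{obstruct}
Let $I,I'\subseteq R$ and $J,J'\subseteq S$ be unmixed, and suppose that $(I,J)$ and $(I',J')$ belong to one linkage class. If $I$ is not licci, then $J'\subseteq J$. If neither $I$ nor $I'$ is licci, then $J=J'$.
\end{cor}
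\begin{proof}
We have $J'T\subseteq\int(I',J')=\int(I,J)$. Now apply Corollary~\ref{fiber}, and use symmetry for the second statement.
\end{proof}

We finish with projective schemes over $k$. For $1\le c\le n$, let $\mathrm{ACM}_c(\PP^n)$ be the set of all arithmetically Cohen--Macaulay subschemes of codimension $c$ in $\PP^n$, and let $\mathcal L_c(\PP^n)$ be the set of their CI-liaison classes. Part (a) below is obtained in \cite[4.12]{JM} for generic complete intersections. Part (b) shows that, for subschemes with equations of bounded degree, two new variables suffice.

\begin{cor}\label{ACM}
For $X\in\mathrm{ACM}_c(\PP^n)$, let $I_X$ be its homogeneous ideal, and let $y_0,y_1,y_2$ be new variables.
\begin{enumerate}
\item[(a)] The assignment $X\mapsto(I_X)+(y_0,y_1,y_2)^2$ induces an injection
$$\mathrm{ACM}_c(\PP^n)\hookrightarrow\mathcal L_{c+3}(\PP^{n+3}).$$
\item[(b)] Let $d\ge2$. Consider the $X$ that are not complete intersections and whose ideals are generated in degrees less than $d$. On this set, the assignment $X\mapsto(I_X)+(y_0,y_1)^d$ induces an injection into $\mathcal L_{c+2}(\PP^{n+2})$.
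\end{enumerate}
\end{cor}
\begin{proof}
The ideals in question are CM of the stated codimension. A chain of links between projective schemes gives a chain of links in the completion at the irrelevant ideal. So we may work there, with $R$ the power series ring in the $y_i$ and with $J=I_XS$, where $S=k[[x_0,\dots,x_n]]$.

The ideal $(y_0,y_1,y_2)^2$ is not licci \cite[5.13]{HU}. So (a) follows from Corollary~\ref{obstruct}.

For (b), Example~\ref{HB} gives $\kappa((y_0,y_1)^d)=d$. By Corollary~\ref{fiber}, the liaison class of the join determines $J+\Delta_1(J)^d$. As $J$ is not a complete intersection, $\Delta_1(J)\subseteq m_S$. Hence the class determines $J+m_S^d$, and therefore $I_X$.
\end{proof}

\end{document}
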